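\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\e{\mathbf{e}}
\def\E{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\tr{\operatorname{tr}}
\def\Sp{\operatorname{Sp}}
\def\sgn{\operatorname{sgn}}
\def\ev{\operatorname{ev}}
\def\HS{\mathrm{HS}}

\title{Biquadratic curves and the even part of the Hasse--Weil interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $g\ge3$ and $\varepsilon>0$. We prove that for every large odd prime power $q$, every even integer $N$ with $|N-q-1|\le(2g-\varepsilon)\sqrt q$ is the number of points of a curve of genus $g$ over $\F_q$. There is no exceptional set of values of $N$, and no further condition on the characteristic. The curves are biquadratic covers of the line with an elliptic quotient. The main tool is an uncertainty principle: outside a hypersurface, a function supported on a level set of the Frobenius trace is almost annihilated by the incidence operator between points and graphs of M\"obius transformations.
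\end{abstract}

The number $N$ of points of a curve of genus $g$ over $k=\F_q$ satisfies $|N-q-1|\le 2g\sqrt q$. Which integers of this interval occur? The answer is known for $g=1$ \cite{Wa} and for $g=2$ \cite{HNR}, where it is deduced from the classification of isogeny classes of abelian varieties. That approach is not available in large genus, since few abelian varieties are Jacobians. For fixed $g$ and growing $q$, the theorems of Katz and Sarnak \cite{KS} show that the gaps between the values of $N$ are $o(\sqrt q)$, but they do not reach individual values. Bergstr\"om, Howe, Lorenzo Garc\'ia and Ritzenthaler \cite{BHLR} have proposed a pointwise form of the Katz--Sarnak law for $g\ge3$. It would imply that no integer is missed away from the ends of the interval.

We prove this last statement for all even $N$, in every genus $g\ge 3$ and over every large field of odd order (Theorem \ref{main}). In particular the gaps have length at most $2$. Our curves always have an even number of points, so the question remains open for odd $N$. We do not treat characteristic $2$.

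In section 1 we introduce two families of curves, one for each parity of $g$. Their traces have the form $\alpha(x)+\beta(y)\pm a(z(x,y))$, where $a$ is the trace of an elliptic curve. Almost nothing is known about individual values of $\alpha$ and $\beta$, and we want to use $a$ to correct their sum. The standard spectral estimates, such as the quasirandomness of $\operatorname{PGL}_2(k)$ \cite{Go}, give an error of the same order as the main term. We gain an arbitrarily large factor by using the fact that a trace modulo a prime $\ell$ is governed by a finite cover (section 2). This is done in section 3 for odd genus. Even genus is harder, and it requires the uncertainty principle of section 4 (Theorem \ref{up}). In section 5 we remove the obstructions modulo $4$ and modulo $p$, and we deduce the main result.\bigskip

\noindent{\bf Notations.} The field $k=\F_q$ has odd characteristic $p$, its quadratic character is $\chi$, and $\nu\in k$ is a fixed nonsquare. We fix $g\ge3$ and $0<\varepsilon<1$, and put $n=g-1$, $\eta=\varepsilon/2g$. Implied constants may depend on $g$ and $\varepsilon$, and $q$ is always large in terms of the parameters that have been fixed. Curves are smooth, projective and geometrically irreducible unless they are given as subvarieties. For squarefree $F\in k[X]$, the curve $Y^2=F$ has $q+1-\tr(F)$ points. We write $a(z)=\tr(X(X-1)(X-z))$ for $z\ne0,1$, and $\e(\theta)=\exp(2\pi i\theta)$. Norms of functions are $\ell^2$-norms for the counting measure, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

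\section{Biquadratic curves with an elliptic quotient}

\subsection{Two families}
Let $s\in\{1,\nu\}$ and $h=(X^2-\nu)(X-\kappa_3)\cdots(X-\kappa_n)$, with distinct $\kappa_i\in k$. If $g$ is odd, we take pairs $x=(x_1,x_2)$, $y=(y_1,y_2)$ of distinct elements of $k$, and put
$$(\mathrm O)\qquad f_x=\frac{(X-x_1)(X-x_2)}{x_1-x_2},\qquad f_y=\frac{(X-y_1)(X-y_2)}{y_1-y_2}.$$
For disjoint $x,y$, let $\lambda$ be the image of $y_2$ under the M\"obius transformation sending $(x_1,x_2,y_1)$ to $(\infty,0,1)$, and put $z(x,y)=1/(1-\lambda)$.

If $g$ is even, we take $x\in k$ and $y=(u,v,r)\in k^3$ with $r\ne0$. We identify $y$ with the transformation $y(X)=v+r/(X-u)$, and put
$$(\mathrm E)\qquad f_x=X-x,\qquad f_y=-r(X-u)^3\,y(X)\,(y(X)-1).$$
For $v\ne0,1$ the polynomial $f_y$ is a cubic, with roots $y^{-1}(0)$, $y^{-1}(1)$ and $u$.

\begin{definition}
The parameter $x$ is \emph{admissible} if $hf_x$ is squarefree. The parameter $y$ is \emph{admissible} if $hf_y$ is squarefree and, in the family $(\mathrm E)$, $v\ne0,1$. We then write $\alpha(x)=\tr(shf_x)$ and $\beta(y)=\tr(hf_y)$.
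\end{definition}

Both $hf_x$ and $hf_y$ have even degree. The corresponding curves have genera $d_1,d_2\ge1$ with $d_1+d_2=g-1$.

\begin{lemma}\label{curve}
Let $x,y$ be admissible, with $f_x,f_y$ coprime. The curve $C$ defined by $Y_1^2=shf_x$, $Y_2^2=hf_y$ has genus $g$, and
$$q+1-\#C(k)=\alpha(x)+\beta(y)+\chi(s)\tr(f_xf_y).$$
Moreover $\tr(f_xf_y)$ equals $a(z(x,y))$ in the family $(\mathrm O)$, and $\chi(x-u)\,a(y(x))$ in the family $(\mathrm E)$.
\end{lemma}

\begin{proof}
The Jacobian of $C$ is isogenous to the product of the Jacobians of the three quadratic subcovers \cite[Thm.~B]{KR}. This gives the first assertion.

In the family (O), let $Z$ be the coordinate in which $x=(\infty,0)$ and $y=(1,\lambda)$. Comparing residues, we get $dX/f_x=-dZ/Z$ and $dX/f_y=(1-\lambda)dZ/((Z-1)(Z-\lambda))$. So $f_xf_y$ is a square times $(\lambda-1)Z(Z-1)(Z-\lambda)$, and we substitute $Z=1+(\lambda-1)T$. In the family (E), put $Z=y(X)$. Then $f_xf_y=(x-u)(X-u)^4Z(Z-1)(Z-y(x))$.
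\end{proof}

\begin{definition}
Let $\E$ be the set of integers $e$ with $|e|\le(2-\eta)\sqrt q$, $e\equiv q+1\pmod 4$ and $p\nmid e$. The pair $(h,s)$ is \emph{$\delta$-good} for an integer $t$ if at least $\delta q^4$ admissible pairs $(x,y)$ satisfy $t-\alpha(x)-\beta(y)\in\E$.
\end{definition}

Note that $\E=-\E$. We shall prove that a $\delta$-good pair yields a curve of trace $t$ (Propositions \ref{odd} and \ref{even}), and that such pairs exist (Proposition \ref{good}).

\subsection{Weights on the Legendre family}

\begin{lemma}\label{weights}
There is a function $\omega\ge0$ on $k$, vanishing at $0$ and $1$, such that $\|\omega\|^2\ll q$, $\max\omega\ll q^{1/10}$, and $\sum_{a(z)=e}\omega(z)$ equals $\sqrt q$ for $e\in\E$ and $0$ for $e\notin\E$.
\end{lemma}

\begin{proof}
Let $n(e)=\#\{z: a(z)=e\}$. For $e\in\E$ let $\pi$ be a root of $T^2-eT+q$. The order $\Z[(\pi-1)/2]$ has discriminant $D_e=(e^2-4q)/4$. The number of elliptic curves of trace $e$ with this endomorphism ring is its class number \cite{Wa}. Such a curve has an equation $Y^2=\prod(X-e_i)$ with $e_i\in k$. If all the $e_i-e_j$ were nonsquares, its quadratic twist would have all its $4$-torsion rational, and $(\pi+1)/4$ would be an endomorphism. Hence the curve has a Legendre model. The class number formula gives $n(e)\gg\sqrt q\,L_e$, where $L_e=L(1,(\frac{D_e}{\cdot}))$.

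Put $\omega(z)=\sqrt q/n(a(z))$ if $a(z)\in\E$, and $\omega(z)=0$ otherwise. Siegel's theorem gives $L_e^{-1}\ll q^{1/10}$. It remains to prove that $\sum_{e\in\E}L_e^{-1}\ll\sqrt q$.

Outside a set of at most $q^{1/5}$ conductors, $L_e$ is asymptotic to its Euler product over the primes up to $(\log q)^{800}$. This estimate goes back to Elliott and to Granville and Soundararajan; see \cite[Lem.~2.3]{CDKS}. Each conductor comes from $O(1)$ values of $e$, because $\pi$ generates a power of a prime above $p$. So the exceptions contribute $O(q^{3/10})$. The other terms contribute at most a constant times
$$\sum_{|e|\le2\sqrt q}\ \sum_m\frac{\mu(m)}m\Big(\frac{e^2-4q}m\Big),$$
where $m$ runs over the $(\log q)^{800}$-smooth integers prime to $2p$. We have used the positivity of the inner sum to include all $e$. For squarefree $m$, the sum of the symbol over $e$ modulo $m$ is $\pm1$. Hence the terms $m\le q^{1/4}$ give $O(\sum_m(\sqrt q/m^2+1))=O(\sqrt q)$. The sum of $1/m$ over the remaining $m$ is $o(1)$ by Rankin's bound.
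\end{proof}

\section{Trace functions and twists modulo $\ell$}

We use $\overline{\mathbb Q}_2$-sheaves and identify $\overline{\mathbb Q}_2$ with $\mathbb C$. A function on $\A^m(k)$ has \emph{complexity at most $c$} if it is a linear combination of at most $c$ trace functions of mixed complexes of complexity at most $c$, in the sense of \cite{QST}. No condition is imposed on the coefficients. A locally closed subvariety has \emph{bounded degree} if it is defined by boundedly many equations and inequations of bounded degree. The following facts are consequences of Deligne's theorem \cite{De} and of the bounds of \cite[Sec.~6, 7]{QST}. They are uniform in $p$.

\begin{itemize}
\item[(T1)] Bounded complexity is preserved by products, by pullback and summation along the fibres of maps of bounded degree, and by restriction to subvarieties of bounded degree.
\item[(T2)] Let $\Sigma$ be smooth and geometrically irreducible, of bounded degree and dimension $m$. Let $\cF,\cF'$ be geometrically irreducible lisse sheaves on $\Sigma$, of weight $0$ and bounded complexity. Then $\|t_\cF\|^2=q^m+O(q^{m-1/2})$, and $\langle t_\cF,t_{\cF'}\rangle\ll q^{m-1/2}$ unless $\cF,\cF'$ are geometrically isomorphic.
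\item[(T3)] If $f$ has bounded complexity, the rational points can be partitioned into $O(1)$ strata $\Sigma$ as in (T2), refining any given partition of bounded degree, so that $f=\sum a_it_{\cF_i}$ on each of them. The $\cF_i$ are $O(1)$ sheaves as in (T2), of rank $O(1)$ and geometrically distinct. Up to normalization they are constituents of the cohomology sheaves of the complexes defining $f$. By (T2), $a_i\ll q^{-\dim\Sigma/2}\|f1_\Sigma\|$.
\end{itemize}

Consider a family of curves $Y^2=F_y$ of genus $d\ge1$, and a prime $\ell\ge5$ different from $p$. A geometrically irreducible subvariety of the base is \emph{full} if the geometric Galois group of its function field acts on the $\ell$-torsion of the Jacobian through all of $\Sp_{2d}(\F_\ell)$. A family in which one root of $F_y$ moves freely and the others are fixed is full, by a theorem of Yu \cite[Thm.~4.1]{Ha}. Its $2$-adic monodromy is Zariski dense in $\Sp_{2d}$ \cite[Thm.~10.1.16]{KS}. Quadratic twists do not affect these statements.

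Frobenius elements lie in the coset of symplectic similitudes with multiplier $q$. For $j\not\equiv0\pmod\ell$, let $\mu_j$ be the mean of $\e(j\tr(A)/\ell)$ over this coset, and put
\begin{equation}\label{w}
w(y)=\e\big(j\tr(F_y)/\ell\big)-\mu_j .
\end{equation}
In our families $w$ and $\overline w$ have complexity $O_\ell(1)$.

\begin{lemma}\label{twist}
We have $|\mu_j|\le1/\ell$. On a full stratum, $w$ is a linear combination, with coefficients $O_\ell(1)$, of trace functions of sheaves given geometrically by nontrivial irreducible representations $\tau$ of $\Sp_{2d}(\F_\ell)$. If $\cF$ is geometrically irreducible and $\ell$ is large in terms of its rank, then $\tau\otimes\cF$ is geometrically irreducible, of rank greater than $1$.
\end{lemma}

\begin{proof}
Let $T_\delta$ be the transvection along a vector $\delta\ne0$. Then $\tr(AT_\delta^i)=\tr(A)+i\langle A\delta,\delta\rangle$. Averaging over $i$, we see that $|\mu_j|$ is at most the probability that $\langle A\delta,\delta\rangle=0$, which is less than $1/\ell$. The second assertion is the expansion in characters of a class function of mean zero on the coset.

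By the theorems of Borel--Serre and Jordan, the group of components of the monodromy group of $\cF$ has an abelian subgroup of index bounded in terms of the rank. So for large $\ell$ it has no quotient $\operatorname{PSp}_{2d}(\F_\ell)$. By Goursat's lemma the joint monodromy group is the direct product, and the last assertion follows.
\end{proof}

\section{Curves with prescribed trace in the family (O)}

\begin{proposition}\label{odd}
Let $g$ be odd and $\delta>0$. If $q$ is large and $(h,s)$ is $\delta$-good for $t$, then some curve of Lemma \ref{curve} has $q+1-t$ points.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the set of the $q(q+1)$ ordered pairs of distinct points of $\P^1(k)$. Put $F_\theta(z)=\omega(z)\e(\theta\chi(s)a(z))$. Let $M_\theta$ be the operator on $\ell^2(\mathcal H)$ whose kernel is $F_\theta(z(x,y))$ for disjoint $x,y$, and $0$ otherwise. Let $M_\theta^0$ be its restriction to the functions of mean zero. We claim that for every large prime $\ell\ne p$,
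\begin{equation}\label{norm}
\int_0^1\|M_\theta^0\|^2d\theta\ll q^3/\ell+q^{11/5}.
\end{equation}

The operator $M_\theta$ commutes with $\operatorname{PGL}_2(k)$. The Steinberg representation occurs twice in $\ell^2(\mathcal H)$, as the functions $\phi(y_1)$ and $\phi(y_2)$ with $\phi$ of mean zero. Both are sent to $-(\sum F_\theta)(\phi(x_1)+\phi(x_2))$, so $M_\theta$ has norm $O(q)$ on this component. Any other nontrivial constituent $\rho$ occurs once and has dimension at least $q-1$. Evaluating on the spherical function, we find that $M_\theta$ acts on $\rho$ by the scalar $\sum_zF_\theta(z)S_\rho(z)$, where
$$S_\rho(z)=\sum_{\zeta\in k^*}\tr\rho\begin{pmatrix}\zeta&\zeta\lambda\\1&1\end{pmatrix},\qquad \lambda=1-1/z.$$
Here $S_\rho/(q-1)$ is the spherical function, and each $z$ corresponds to a double coset with $(q-1)^2$ elements. Schur orthogonality gives $\|S_\rho\|^2\le q(q+1)$.

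The character table of $\operatorname{PGL}_2(k)$ and (T1) show that $S_\rho$ has complexity $O(1)$. Let $S'_\rho$ be its restriction to the open stratum of (T3), where the coefficients are $O(\sqrt q)$. The $O(1)$ omitted points change the eigenvalue by $O(q^{11/10})$.

Choose any $\rho_j$, for $j$ modulo $\ell$, and put $\xi_j(z)=\e(j\chi(s)a(z)/\ell)S'_{\rho_j}(z)$. Lemma \ref{twist}, applied to the Legendre family, and (T2) give
$$|\langle\xi_i,\xi_j\rangle|\le q(q+1)/\ell+O_\ell(q^{3/2})\qquad(i\ne j).$$
So the Gram matrix of the $\xi_j$ has norm at most $3q^2$, and
$$\sum_j\Big|\sum_zF_{\theta+j/\ell}(z)S'_{\rho_j}(z)\Big|^2=\sum_j\Big|\sum_zF_\theta(z)\xi_j(z)\Big|^2\le3q^2\|\omega\|^2\ll q^3.$$
We take for $\rho_j$ the constituent on which $M_{\theta+j/\ell}$ is largest, and integrate over $\theta$. This proves (\ref{norm}).

The number of solutions of $\alpha(x)+\beta(y)+\chi(s)a(z(x,y))=t$, counted with weight $\omega(z(x,y))$, is
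$$\int_0^1\e(-\theta t)\sum_{x,y\ \mathrm{admissible}}M_\theta(x,y)\,\e(\theta\alpha(x))\,\e(\theta\beta(y))\,d\theta.$$
On the constants $M_\theta$ acts by $(q-1)\sum F_\theta$. By Lemma \ref{weights}, this part contributes at least $\frac{q-1}{q(q+1)}\sqrt q\,\delta q^4\gg\delta q^{7/2}$. By (\ref{norm}) the rest is $O(q^{7/2}\ell^{-1/2}+q^{31/10})$. For $\ell$ large in terms of $\delta$, the total is positive.
\end{proof}

\section{Curves with prescribed trace in the family (E)}

In this section $g$ is even, so that $n\ge3$ and $d_2\ge2$. Let $G$ be the threefold of all $y=(u,v,r)$ with $r\ne0$, and let $G^\circ$ be the open set of admissible $y$. The word ``full'' refers to the family $Y^2=hf_y$. We write $w_\ell$ for the function (\ref{w}) of this family with $j=1$, extended by zero to $G(k)$. Note that $G^\circ$ is full.

\subsection{The incidence operator}
To $y\in G(k)$ we attach the subset $I_y=\{(x,y(x),\chi(x-u)):x\ne u\}$ of $k^2\times\{\pm1\}$. For a function $\phi$ on $k^2\times\{\pm1\}$ we define
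$$R\phi(y)=\frac1q\Big(\sum_{I_y}\phi-\frac{q-1}{2q^2}\sum\phi\Big),\qquad P=RR^*.$$
Write $\phi(x,z,\sigma)=\phi_0(x,z)+\sigma\phi_1(x,z)$. As $R$ kills the constants, we may assume that $\phi_0$ has mean zero. Then
\begin{equation}\label{R}
R\phi(y)=\frac1q\sum_{i=0,1}\ \sum_{\zeta\in k^*}\chi(\zeta)^i\phi_i(u+\zeta,v+r/\zeta).
\end{equation}
For fixed $r$ the inner sums are convolutions in $(u,v)$. The relevant Fourier multipliers are Kloosterman and Sali\'e sums, of modulus at most $2\sqrt q$. Hence $\|R\|\le2$ and $0\le P\le4$. Since two distinct graphs meet in at most two points, the kernel of $P$ satisfies
\begin{equation}\label{P}
|P(y,y)|\le q^{-1},\qquad |P(y,y')|\le2q^{-2}\quad(y\ne y').
\end{equation}
This kernel has complexity $O(1)$, and $\|P\|_{\HS}\ll q$.

\subsection{Two lemmas on monodromy}
Let $\Gamma$ be the absolute Galois group of $\overline k(G)$. The first lemma says that the sheaves occurring in (\ref{R}) are never twists by a representation $\tau$.

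\begin{lemma}\label{cross}
Let $\mathcal M$ be a constructible complex on $\A^2$ and $i\in\{0,1\}$. Let $V$ be the representation of $\Gamma$ on a compactly supported cohomology group of $\mathcal M(u+\zeta,v+r/\zeta)\otimes\mathcal L_{\chi^i}(\zeta)$ over the line $\zeta\ne0$. Let $\tau$ be a nontrivial irreducible representation of $\Sp_{2d_2}(\F_\ell)$, and $\cF$ a nonzero representation of $\Gamma$. Then $\tau\otimes\cF$ is not a subquotient of $V$.
\end{lemma}

\begin{proof}
We work over $\overline k$. Let $Q_1=(\sqrt\nu,0)$ and $Q_2=(-\sqrt\nu,1)$. Let $H_j\subset G$ be the surface of those $y$ whose graph passes through $Q_j$. Let $S$ be the strict henselization of $G$ at the generic point of the curve $H_1\cap H_2$, and let $\Delta$ be the absolute Galois group of its function field. We compare the composition factors of the two representations restricted to $\Delta$.\medskip

\emph{Every factor of $V$ is unramified along $H_1$ or along $H_2$.} The map $\ev(y,\zeta)=(u+\zeta,v+r/\zeta)$ extends to a smooth map $G\times\P^1\to\P^1\times\P^1$. Extend our complex by zero to $G\times\P^1$. Locally it is the tensor product of a lisse sheaf and the pullback by $\ev$ of one of three complexes. Indeed, up to a unit, $\zeta$ is the inverse of the second coordinate near $\zeta=0$, and it is the first coordinate near $\zeta=\infty$.

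By Beilinson's theorem \cite{Be} the singular supports of these three complexes have dimension $2$. They define a closed set $\Lambda$ of dimension at most $1$ in the projectivized cotangent bundle of $\P^1\times\P^1$. The projection $G\times\P^1\to G$ is locally acyclic outside the closed set $Z$ of those $(y,\zeta)$ for which the conormal to the graph of $y$ at $\ev(y,\zeta)$ lies in $\Lambda$.

Only finitely many graphs have all their conormals in $\Lambda$. Hence $Z$ is finite over $S$. A graph through $Q_j$ is determined by a second point and the tangent at that point, and $\dim H_j=2>\dim\Lambda$. Hence, over the generic point of $H_j$, the set $Z$ contains at most the point that maps to $Q_j$.

We now use vanishing cycles over the base $S$, as in \cite[Prop.~2.8]{Sa}. (These results are applied to the reductions of an integral model of $\mathcal M$, and one passes to the limit.) They give a $\Delta$-map $V\to\bigoplus_\zeta\Phi_\zeta$, with trivial action on its kernel, where $\zeta$ runs over the closed fibre of $Z$. The same proposition says that the cone of the cospecialization map for the nearby cycles at $\zeta$, from a point of $S$ to the generic point, is the sum of the vanishing cycles at those points of $Z$ above the first point which specialize to $\zeta$. Thus $\Phi_\zeta$ is unramified along $H_j$ unless $\zeta$ maps to $Q_j$. As $Q_1\ne Q_2$, the assertion follows.\medskip

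\emph{Some factor of $\tau\otimes\cF$ is ramified along both.} At the closed point of $S$ the curve $Y^2=hf_y$ is irreducible with two nodes, and their thicknesses are the squares of local equations of $H_1$ and $H_2$. By the Picard--Lefschetz formula, $\Delta$ acts on the $\ell$-torsion through $\langle T_{\delta_1}\rangle\times\langle T_{\delta_2}\rangle$, where $\delta_1,\delta_2$ span an isotropic plane $\Pi$. The inertia along $H_j$ maps onto the $j$-th factor.

The transvections $T_\delta$, $\delta\in\Pi$, generate a group isomorphic to $\operatorname{Sym}^2\Pi$. Its characters are $T_\delta\mapsto\e(\mathfrak q(\delta)/\ell)$, for the quadratic forms $\mathfrak q$ on $\Pi$. Since $\tau$ is nontrivial, some $\mathfrak q\ne0$ occurs in it, and so does the whole orbit of $\mathfrak q$ under $\operatorname{GL}(\Pi)$. We may therefore assume $\mathfrak q(\delta_1)\mathfrak q(\delta_2)\ne0$, and we may multiply these two values independently by nonzero squares. So $\tau|_\Delta$ contains characters $\psi_1\psi_2$, where $\psi_j$ factors through the $j$-th factor and can be chosen independently in at least two ways.

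Fix a composition factor $\rho$ of $\cF|_\Delta$. For each $j$, at most one choice of $\psi_j$ makes $\rho\otimes\psi_1\psi_2$ unramified along $H_j$. We avoid these choices.
\end{proof}

\begin{lemma}\label{noncentral}
Let $\Sigma\subset G^\circ$ be an irreducible surface of degree at most $c$, over an algebraically closed extension of $k$. If $\ell$ is large in terms of $c$, the monodromy group modulo $\ell$ of $\Sigma$ is not contained in $\{\pm1\}$.
\end{lemma}

\begin{proof}
Through a smooth point of $\Sigma$, choose an irreducible curve in $\Sigma$, of degree $O_c(1)$, on which $u$ is constant. On its smooth model, $n+1$ roots of $hf_y$ are constant. The other two are functions $\xi_0,\xi_1$ of degree $O_c(1)$, not both constant.

We claim that at some place two roots are strictly closer to each other than to all the others. Otherwise, whenever $\xi_i$ meets a constant root to order $m$, the functions $\xi_0$ and $\xi_1$ meet to order $m$. Summing over the places gives $(n+1)\deg\xi_i\le\deg\xi_0+\deg\xi_1$ for $i=0,1$, which is impossible.

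At such a place, after a quadratic base change, the curve $Y^2=hf_y$ has stable reduction with a nonseparating node, and all thicknesses are $O_c(1)$. For large $\ell$, the Picard--Lefschetz formula gives a nontrivial unipotent element in the monodromy group.
\end{proof}

\subsection{An uncertainty principle}

\begin{lemma}\label{one}
Let $f$ be a function of complexity at most $c$ with $|f|\le1$, supported on a subvariety $W\subset G^\circ$ of dimension $m$ and degree at most $c$. Let $\ell$ be large in terms of $c$. If $m=2$, suppose that the two-dimensional geometric components of $W$ are full. Then $\|P(w_\ell f)\|^2\ll_{c,\ell}q^{m-1/2}$.
\end{lemma}

\begin{proof}
Put $\psi=P(w_\ell f)$. Since $0\le P\le4$, we have $\|\psi\|^2\le4\langle w_\ell f,\psi\rangle$. If $m\le1$, this is $O_c(q^{m-1})$ by (\ref{P}).

Let $m=2$ and fix $y'$. The function $y\mapsto q^2P(y',y)f(y)$, for $y\ne y'$, is bounded by $2$, and its complexity is $O_c(1)$, independently of $\ell$. By (T3), Lemma \ref{twist} and (T2), its sum against $w_\ell$ is $O_{c,\ell}(q^{3/2})$. So $\psi(y')\ll_{c,\ell}q^{-1/2}$, and we sum over $y'\in W(k)$.

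Let $m=3$. We apply (T3) to $f$ and to $\psi=R(R^*w_\ell f)$. Outside a hypersurface of degree $O_{c,\ell}(1)$ we get $f=\sum a_it_{\cF_i}$ and $\psi=\sum b_jt_{\mathcal G_j}$. The $a_i$ and the ranks of the $\cF_i$ are $O_c(1)$, and $b_j\ll_{c,\ell}q^{-3/2}\|\psi\|$. By (\ref{R}), each $\mathcal G_j$ is geometrically a subquotient of a representation $V$ as in Lemma \ref{cross}. The sheaves $\tau\otimes\cF_i$ are geometrically irreducible by Lemma \ref{twist}, and they differ from the $\mathcal G_j$ by Lemma \ref{cross}. By (T2), the open set contributes $O_{c,\ell}(q\|\psi\|)$ to $\langle w_\ell f,\psi\rangle$. So does the hypersurface, by the Cauchy--Schwarz inequality. Hence $\|\psi\|\ll_{c,\ell}q$.
\end{proof}

\begin{lemma}\label{kernel}
Consider at most $c$ operators $K$ on $\ell^2(G(k))$, whose kernels have complexity at most $c$. There is a hypersurface $B\supset G\setminus G^\circ$ of degree $O_c(1)$ such that, for $\ell$ large in terms of $c$, each of them satisfies
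$$\|P\,w_\ell1_{G\setminus B}\,K\|_{\HS}\ll_{c,\ell}q^{-1/4}\|K\|_{\HS}.$$
\end{lemma}

\begin{proof}
Apply (T3) to the kernels on $G^\circ\times G$. Take for $B$ a hypersurface containing $G\setminus G^\circ$ and the first projections of all the strata that do not dominate the first factor. It suffices to treat the restriction of $K$ to one of the other strata, with the part above $B$ removed. Call it $\Sigma$. On it, $|K|\ll_cq^{-\dim\Sigma/2}\|K\|_{\HS}$. Let $\Sigma'$ be the closure of its second projection, and put $m=\dim\Sigma-\dim\Sigma'$.

Suppose that $m=2$. As $\Sigma$ dominates $G^\circ$, its monodromy group has index $O_c(1)$ in $\Sp_{2d_2}(\F_\ell)$. For large $\ell$ it is therefore the whole group, which is generated by elements of order $\ell$. The monodromy group of a component of the geometric generic fibre of $\Sigma\to\Sigma'$ is a normal subgroup. It is not central, by Lemma \ref{noncentral}, so that component is full.

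For any $m$, it follows that the fibres of $\Sigma\to\Sigma'$ have dimension $m$ and satisfy the hypothesis of Lemma \ref{one}, outside a proper closed subset of $\Sigma'$. This subset has degree $O_{c,\ell}(1)$, because the conditions are constructible and all the data vary in families of finite type over $\Z$. There are $O_{c,\ell}(q^{\dim\Sigma-1})$ points of $\Sigma$ above it, and they contribute $O_{c,\ell}(q^{-1}\|K\|_{\HS}^2)$ to the square of the norm. By Lemma \ref{one}, the other columns contribute $\ll_{c,\ell}q^{\dim\Sigma'}q^{m-1/2}q^{-\dim\Sigma}\|K\|^2_{\HS}=q^{-1/2}\|K\|_{\HS}^2$.
\end{proof}

We now pass to arbitrary functions. The use of Markov's inequality to control operator norms is borrowed from the polynomial method of \cite{CGTH}.

\begin{theorem}\label{up}
Let $\delta'>0$ and let $q$ be large. For every $h$ there is a hypersurface $B\supset G\setminus G^\circ$, of degree $O_{\delta'}(1)$, with the following property. If $b\in\Z$ and $f$ is any function supported on $W_b=\{y\in G(k)\setminus B:\beta(y)=b\}$, then $\|R^*f\|\le\delta'\|f\|$.
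\end{theorem}

\begin{proof}
Fix an integer $L\ge1600/\delta'^2$. We choose successively primes $\ell_j\ne p$ and hypersurfaces $B_j$, for $1\le j\le L$, and we put
$$w^{(j)}=w_{\ell_j}1_{G\setminus B_j},\qquad A_j=\overline{w^{(j)}}\,P\,w^{(j)}.$$
At step $j$ we apply Lemma \ref{kernel} to all the products $A_{i_m}\cdots A_{i_1}$ with $m\ge1$ and $i_1<\dots<i_m<j$. Their complexity is bounded in terms of the previous choices. Thus the $\ell_j$ and the degrees of the $B_j$ are $O_L(1)$. Let $B=\bigcup B_j$.

We have $0\le A_j\le16$ and $\|A_j\|_{\HS}\ll q$. By construction,
$$\|A_{i_m}\cdots A_{i_1}\|_{\HS}\ll_Lq^{1-(m-1)/4}\qquad(i_1<\dots<i_m),$$
and this tends to $0$ when $m\ge6$. Let $\|f\|=1$, and consider the polynomial
$$\operatorname{Re}\,\big\langle(1-\lambda A_L)\cdots(1-\lambda A_1)f,f\big\rangle.$$
On $0\le\lambda\le1/8$ it is bounded by $1$, since each factor is a contraction. For large $q$, its truncation to degree $5$ is then bounded by $2$ on that interval. Markov's inequality bounds the derivative at $0$, and gives
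$$\sum_{j=1}^L\langle A_jf,f\rangle\le 2\cdot5^2\cdot8\cdot2=800.$$
On $W_b$ the function $w^{(j)}$ is a constant of modulus at least $4/5$. So if $f$ is supported on $W_b$, each term is at least $\frac12\|R^*f\|^2$. Hence $\|R^*f\|^2\le1600/L$.
\end{proof}

\begin{proposition}\label{even}
Let $g$ be even and $\delta>0$. If $q$ is large and $(h,s)$ is $\delta$-good for $t$, then some curve of Lemma \ref{curve} has $q+1-t$ points.
\end{proposition}

\begin{proof}
For $b\in\Z$, put $\phi_b(x,z,\sigma)=\omega(z)$ if $x$ is admissible and $\alpha(x)+b+\chi(s)\sigma a(z)=t$, and put $\phi_b=0$ elsewhere. By Lemma \ref{weights},
$$\sum\phi_b=2\sqrt q\ \#\{x:t-\alpha(x)-b\in\E\},\qquad\sum_b\|\phi_b\|^2\ll q^2.$$
Suppose that no curve has $q+1-t$ points. By Lemma \ref{curve}, $\phi_b$ vanishes on $I_y$ for all $y\in W_b$. Thus $R\phi_b=-\frac{q-1}{2q^3}\sum\phi_b$ on $W_b$. Only $O_{\delta'}(q^3)$ pairs $(x,y)$ have $y\in B$, so
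$$\Big|\sum_b\langle R\phi_b,1_{W_b}\rangle\Big|\gg\delta q^{5/2}.$$
By Theorem \ref{up}, the left-hand side is at most $\delta'\sum_b\|\phi_b\|\,|W_b|^{1/2}\ll\delta'q^{5/2}$. This is a contradiction when $\delta'$ is small in terms of $\delta$.
\end{proof}

\section{Application to the Hasse--Weil interval}

\subsection{Traces modulo $p$}
The elements of $\E$ are prime to $p$, so we need to know that $\alpha$ is not concentrated in one class modulo $p$. For large $p$ we use Stepanov's method together with a differential equation, as in \cite{HB}.

\begin{lemma}\label{stepanov}
Let $d\ge1$ and $\delta>0$, and let $p$ be large in terms of $d$ and $\delta$. For every squarefree $f\in k[X]$ of degree $2d$ and every $c\in\F_p$, at most $\delta q$ elements $x\in k$ with $f(x)\ne0$ satisfy $\tr(f(X)(X-x))\equiv c\pmod p$.
\end{lemma}

\begin{proof}
Put $F=f(X)(X-x)$. For $1\le i\le d$ and $1\le j\le2d$, let $v_{ij}\in k[x]$ be the coefficient of $X^{iq-j}$ in $F^{(q-1)/2}$. These polynomials have degree less than $q$, and $\tr(F)\equiv T(x)\pmod p$, where $T=\sum_iv_{ii}$.

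The forms $X^{j-1}dX/Y$ are a basis of the de Rham cohomology of $Y^2=F$ over $k(x)$. The row $v_i$ represents the linear form that sends a differential $\Omega$ to the coefficient of $X^{iq-1}$ in $Y^q\Omega/dX$. It is therefore horizontal for the Gauss--Manin connection. The rows vanish on the kernel of the Cartier operator, which is Lagrangian, so they span an isotropic subspace. The rows defined with $p$ in place of $q$ have the same properties, and they are independent because the Cartier operator is surjective.

Suppose the lemma fails for a sequence of data with $p\to\infty$. Let $k_\infty$ and $\mathcal K$ be the ultraproducts of the fields $k$ and $k(x)$. Then $\mathcal K$ is a differential field of characteristic $0$. The class $\xi$ of $x^q$ is a constant, and it is transcendental over $k_\infty(x)$.

Any $d$ independent horizontal rows over $\mathcal K$ that span an isotropic subspace form a generic point, over $k_\infty(\xi,x)$, of the variety of isotropic $d$-frames. Indeed, their ideal of relations is a differential ideal, so its zero set is stable under the differential Galois group. This group is $\Sp_{2d}$, since the monodromy is Zariski dense, and it is transitive on isotropic frames. We apply this first to the rows defined with $p$, and find that the Cartier--Manin matrix is invertible. The matrix $(v_{ij})_{i,j\le d}$ is a product of its Frobenius twists, so the rows $v_i$ are independent too. Hence $(v_{ij})$ is generic.

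Let $D$ be the dimension of the graded domain $A=k_\infty(x)[v_{ij}]$. We have shown that $\xi$ is transcendental over $A$ and that $T-c\ne0$. The elements of $A[\xi]$ of degree at most $m$ in $(v_{ij},\xi)$ form a $k_\infty(x)$-space of dimension $\gg m^{D+1}$, which is stable under derivation. Its image modulo the ideal $\mathfrak a=(\xi-x,T-c)$ has dimension $O(m^{D-1})$. By the Leibniz rule, the successive conditions $\Psi\in\mathfrak a$, $\Psi'\in\mathfrak a,\dots$ are $k_\infty(x)$-linear. So there is a nonzero $\Psi$ of degree at most $m$ whose derivatives of order less than $M$ all lie in $\mathfrak a$, where $M\gg m^2$.

Clear the denominators of $\Psi$ and return to the finite fields. For almost all members of the sequence we obtain a nonzero polynomial in $k[x]$ of degree at most $mq+O_m(1)$. As $p>M$, it vanishes to order at least $M$ at all but $O_m(1)$ of the $x\in k$ with $T(x)=c$. So there are $O(q/m)+O_m(1)$ such $x$. For large $m$ this is a contradiction.
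\end{proof}

\subsection{Even numbers of points}

\begin{proposition}\label{good}
There is $\delta>0$, depending only on $g$ and $\varepsilon$, such that for large $q$ every even integer $t$ with $|t|\le(2g-\varepsilon)\sqrt q$ admits a $\delta$-good pair $(h,s)$.
\end{proposition}

\begin{proof}
We treat in turn the three conditions that define $\E$.

Let $J_i$ be the interval with centre $td_i/g$ and radius $\eta\sqrt q/2$. It is contained in $[-2d_i\sqrt q,2d_i\sqrt q]$. If $\alpha\in J_1$ and $\beta\in J_2$, then $|t-\alpha-\beta|\le(2-\eta)\sqrt q$.

Next, let $F=c(X^2-\nu)\prod_{i=1}^m(X-r_i)$, with $m$ even and distinct $r_i\in k$. Then $-\tr(F)$ is a sum of $q+1-m$ signs, one for each point of $\P^1(k)$ other than the $r_i$. By Wilson's theorem their product is $\prod\chi(r_i^2-\nu)$, up to a sign that does not depend on $c$ or on the $r_i$. So $\tr(F)$ is even, and the two values of this product correspond to the two even classes modulo $4$. Let $\sgn(x)$ be the product of $\chi(r^2-\nu)$ over the roots $r$ of $f_x$, and define $\sgn(y)$ in the same way. For fixed $h$, the congruence $t-\alpha(x)-\beta(y)\equiv q+1\pmod4$ amounts to prescribing $\sgn(x)\sgn(y)$, independently of $s$.

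Let one root of $f_x$ or $f_y$ vary, the others being fixed. The monodromy group $\Sp_{2d_i}$ is connected. Hence, by (T2) and Weyl's criterion, the normalized trace is equidistributed, with the law of the trace on $\operatorname{USp}_{2d_i}$, on any set of $\gg q$ points defined by Frobenius classes in a finite cover of bounded complexity. In particular, for every $h$, a positive proportion of the $y$ have $\beta(y)\in J_2$ and a prescribed sign. The same holds for $x$, $\alpha$ and $J_1$. All proportions here are bounded below in terms of $g$ and $\varepsilon$. It remains to ensure that $\alpha(x)\not\equiv t-\beta(y)\pmod p$.

Suppose first that $p$ is large, and take any $(h,s)$. Send to infinity the root $\kappa_3$ in the family (E), or the root $x_2$ in the family (O). Up to sign, $\alpha$ becomes a trace as in Lemma \ref{stepanov}. So, for $p\ge p_0(g,\varepsilon)$ and each $y$, the last condition excludes at most half of the $x$ found above.

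Suppose now that $p<p_0$, and let $s=1$. Let $r_1,\dots,r_m$ be the rational roots of $hf_x$. Up to sign, $\alpha$ is congruent modulo $p$ to
$$1+\sum_{X\in k}\chi(X^2-\nu)\prod_{i=1}^m(X-r_i)^{(q-1)/2}.$$
This polynomial has degree at most $(q-1)/2$ in each $r_i$, and the coefficient of $\prod r_i^{(q-1)/2}$ is $\pm1$. So it is nonzero at no fewer than $(q/2)^m$ points. We can therefore choose $h$, a sign and a class $c\ne0$ such that a positive proportion of the $x$ have this sign and satisfy $\alpha(x)\equiv c\pmod p$.

The class of $\alpha$ modulo $p$ is the trace of Frobenius on the \'etale cohomology with coefficients in $\F_p$. Outside $O(1)$ points of each line it is thus governed by a finite cover, and this cover has bounded complexity because $p$ is bounded. By equidistribution, a positive proportion of our $x$ have $\alpha(x)\in J_1$, and a positive proportion have $\alpha(x)\in-J_1$. Replacing $s=1$ by $s=\nu$ changes the sign of $\alpha$. So we get $\alpha\in J_1$ with $\alpha\equiv c$ for $s=1$, and $\alpha\in J_1$ with $\alpha\equiv-c$ for $s=\nu$. For each $y$, one of the classes $\pm c$ differs from $t-\beta(y)$. We keep the value of $s$ that works for at least half of the relevant $y$.
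\end{proof}

\begin{theorem}\label{main}
Let $g\ge3$ and $\varepsilon>0$. There is $q_0$ such that, for every odd prime power $q\ge q_0$ and every even integer $N$ with
$$|N-q-1|\le(2g-\varepsilon)\sqrt q,$$
there is a curve $C$ of genus $g$ over $\F_q$ with $\#C(\F_q)=N$. It can be chosen so that $(\Z/2\Z)^2$ acts faithfully on it over $\F_q$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{good} to $t=q+1-N$. Then apply Proposition \ref{odd} if $g$ is odd, and Proposition \ref{even} if $g$ is even.
\end{proof}

\begin{corollary}
For odd $q\ge q_0$, an integer $N$ with $|N-q-1|\le(2g-\varepsilon)\sqrt q$ is the number of points of a curve of genus $g$ with two distinct commuting involutions over $\F_q$ if and only if $N$ is even.
\end{corollary}

\begin{proof}
In odd characteristic the stabilizer of a point in $(\Z/2\Z)^2$ is cyclic. So every orbit of rational points has $2$ or $4$ elements. The converse is Theorem \ref{main}.
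\end{proof}

\noindent{\bf Remark.} The proof does not give an effective value of $q_0$, since it uses Siegel's theorem and an ultraproduct.

\begin{thebibliography}{99}
\bibitem{Be} A. Beilinson, Constructible sheaves are holonomic, Selecta Math. 22 (2016).
\bibitem{BHLR} J. Bergstr\"om, E. W. Howe, E. Lorenzo Garc\'ia, C. Ritzenthaler, Refinements of Katz--Sarnak theory for the number of points on curves over finite fields, arXiv:2303.17825.
\bibitem{CDKS} V. Chandee, C. David, D. Koukoulopoulos, E. Smith, The frequency of elliptic curve groups over prime finite fields, arXiv:1405.6923.
\bibitem{CGTH} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, R. van Handel, A new approach to strong convergence, arXiv:2405.16026.
\bibitem{De} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980).
\bibitem{Go} W. T. Gowers, Quasirandom groups, Combin. Probab. Comput. 17 (2008).
\bibitem{Ha} C. Hall, Big symplectic or orthogonal monodromy modulo $\ell$, Duke Math. J. 141 (2008).
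\bibitem{HB} D. R. Heath-Brown, An estimate for Heilbronn's exponential sum, in Analytic Number Theory, vol. 2, Birkh\"auser, 1996.
\bibitem{HNR} E. W. Howe, E. Nart, C. Ritzenthaler, Jacobians in isogeny classes of abelian surfaces over finite fields, Ann. Inst. Fourier 59 (2009).
\bibitem{KR} E. Kani, M. Rosen, Idempotent relations and factors of Jacobians, Math. Ann. 284 (1989).
\bibitem{KS} N. M. Katz, P. Sarnak, Random Matrices, Frobenius Eigenvalues, and Monodromy, Amer. Math. Soc., 1999.
\bibitem{Sa} T. Saito, The characteristic cycle and the singular support of a constructible sheaf, Invent. Math. 207 (2017). The proposition used here is Prop. 1.8 in arXiv:1510.03018.
\bibitem{QST} W. Sawin, A. Forey, J. Fres\'an, E. Kowalski, Quantitative sheaf theory, J. Amer. Math. Soc. 36 (2023).
\bibitem{Wa} W. C. Waterhouse, Abelian varieties over finite fields, Ann. Sci. \'Ecole Norm. Sup. (4) 2 (1969).
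\end{thebibliography}

\end{document}
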